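\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\charge}{\operatorname{charge}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\evec}{\mathbf{e}}

\title[Rectangular symmetry via eigenvectors]{Rectangular Symmetry for Katabolizable Tableaux\\ via Eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E05, 05E10; Secondary 15B48}
\keywords{Catalan functions, katabolizable tableaux, column complementation, geometric RSK}

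\begin{document}

\begin{abstract}
Choi proved that column complementation, followed by the Lascoux--Sch\"utzenberger action of the longest permutation, preserves katabolizability when the root ideal is reflected in the antidiagonal.
We give a short proof that uses no crystals.
For strictly decreasing content, katabolizability is a linear independence condition on the eigenvectors of a triangular matrix, and the involution inverts this matrix.
A bounded perturbation then gives the general case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Catalan function is a symmetric function indexed by a partition $\mu=(\mu_1,\ldots,\mu_n)$ and an \emph{upper root ideal} $\Psi$.
The latter is a subset of $\Delta_n^+=\{(i,j):1\le i<j\le n\}$ that is closed under decreasing $i$ and increasing $j$.
The family contains the modified Hall--Littlewood functions and the $k$-Schur functions~\cite{BMPS}.
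By a theorem of Blasiak, Morse, and Pun~\cite[Theorem~2.18]{BMP}, the coefficient of the Schur function $s_\lambda$ is
\begin{equation}\label{eq:BMP}
K^\Psi_{\lambda,\mu}(q)=\sum_T q^{\charge(T)},
\end{equation}
where $T$ runs over the $\Psi$-katabolizable tableaux of shape $\lambda$ and content $\mu$.

For $\lambda\subseteq(k^n)$, put $\lambda^\perp=(k-\lambda_n,\ldots,k-\lambda_1)$, and let $\Psi^\dagger=\{(n+1-j,n+1-i):(i,j)\in\Psi\}$.
For $\lambda,\mu\subseteq(k^n)$, one has
\begin{equation}\label{eq:symmetry}
K^\Psi_{\lambda,\mu}(q)=K^{\Psi^\dagger}_{\lambda^\perp,\mu^\perp}(q).
\end{equation}
This goes back to Shimozono and Weyman~\cite[Section~2.8]{SW} in the parabolic case, and their algebraic proof works for every $\Psi$~\cite[Proposition~2.1]{Choi}.
See~\cite{BOR} for the Kostka--Foulkes case and related identities.

The corresponding map on tableaux is $\Phi_{n,k}$, the composite of column complementation and the Lascoux--Sch\"utzenberger (LS) action of the longest permutation.
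It sends shape $\lambda$ and content $\mu$ to shape $\lambda^\perp$ and content $\mu^\perp$, and it preserves charge~\cite[Property~5.3(iii)]{LS}.
Kirillov and Shimozono~\cite[Section~8]{KS} treated a column version of katabolism for parabolic $\Psi$ when $\mu$ is constant on the blocks.
The general statement is due to Choi.

\begin{thm}[{\cite[Theorem~1.1]{Choi}}]\label{thm:main}
Let $T$ be a semistandard tableau with at most $k$ columns whose content is a partition $(\mu_1,\ldots,\mu_n)$.
For every upper root ideal $\Psi\subseteq\Delta_n^+$,
\[
T\text{ is }\Psi\text{-katabolizable}
\quad\Longleftrightarrow\quad
\Phi_{n,k}T\text{ is }\Psi^\dagger\text{-katabolizable}.
\]
\end{thm}

Together with \eqref{eq:BMP} and the invariance of charge, this explains \eqref{eq:symmetry} bijectively.

Choi first treats strictly decreasing content, by an induction that rests on DARK crystals, the string property of affine Demazure crystals, and the combinatorial $R$-matrix.
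The remaining case is a piecewise-linear limit, taken along a parametrization of the DARK crystal.
We keep Choi's plan of passing from strict content to a limit, and we replace the crystal theory in both steps by elementary arguments.

The main step is a criterion that makes the symmetry visible (Proposition~\ref{prop:criterion}).
Lift $T$ to an upper triangular matrix $M$ over $\mathbb R(t)$, and let $\bar\phi_1,\ldots,\bar\phi_n$ be the limiting directions of its eigenvectors as $t\to\infty$.
For strictly decreasing content, $T$ is $\Psi$-katabolizable exactly when $\bar\phi_a,\bar\phi_{a+1},\ldots,\bar\phi_b$ are linearly independent for every positive root $(a,b)\notin\Psi$.
Up to a scalar and a change of basis, $\Phi_{n,k}$ replaces $M$ by $M^{-1}$, so it only reverses the order of the eigenvectors.

The lifting itself is well known.
It comes from the work of Berenstein, Fomin, and Zelevinsky~\cite{BFZ}, Kirillov~\cite{Kir}, and Noumi and Yamada~\cite{NY}, and lifts of cocharge are studied in~\cite{KB,BFPS}.
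The eigenvector criterion and the perturbation in Lemma~\ref{lem:perturb} appear to be new.

\subsection{Organization}
Section~\ref{sec:tableaux} defines $\Phi_{n,k}$ and katabolizability.
Section~\ref{sec:lifts} translates three tableau operations into matrices.
Section~\ref{sec:proof} proves the criterion and deduces Theorem~\ref{thm:main}.

\section{The map \texorpdfstring{$\Phi_{n,k}$}{Phi(n,k)} and katabolizable tableaux}\label{sec:tableaux}

\subsection{Tableau operations}
Tableaux are semistandard, in English notation, with entries in $[n]=\{1,\ldots,n\}$.
A \emph{row} is a weakly increasing word, possibly empty, and $u^{>b}$ consists of the letters of the row $u$ that exceed $b$.
We identify a tableau with the word formed by its rows from bottom to top, and $P(w)$ is the insertion tableau of a word $w$.
Thus $P(uS)$ results from column inserting the row $u$ into the tableau $S$.
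For $0\le i\le j\le n$, let $\sigma_{ij}(T)$ count the entries at most $j$ in the first $i$ rows of $T$.

Regard a tableau of width at most $k$ as a list of $k$ possibly empty columns.
The involution $D_{n,k}$ complements each column in $[n]$ and reverses the list~\cite[Section~3.3]{LS}.
For each $j$, it complements in $(k^j)$ the shape filled by the entries at most $j$.
Hence
\begin{equation}\label{eq:D}
\sigma_{ij}(D_{n,k}T)=ki+\sigma_{j-i,j}(T)-\sigma_{jj}(T).
\end{equation}

To apply $s_i$ to a tableau, pair the letters $i+1$ and $i$ of its word as left and right parentheses.
The unpaired letters form a subword $i^l(i+1)^m$, which is changed to $i^m(i+1)^l$.
These operators generate the LS action of $\mathfrak S_n$, which preserves shape and permutes content~\cite[Section~4]{LS}.
With $w_0$ the longest permutation, we have $\Phi_{n,k}=w_0D_{n,k}$ and $\Phi_{n,k}^{-1}=D_{n,k}w_0$.

\subsection{Katabolizable tableaux}
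Write $\Psi=\{(a,b)\in\Delta_n^+:b>h_a\}$, where $a\le h_a\le n$ and $h_1\le\cdots\le h_n$.

\begin{defn}[{\cite[Definition~2.15]{BMP}}]\label{def:kat}
Number the rows of $T$ by $1,2,\ldots$, and perform steps $a=1,\ldots,n$ in turn.
Step $a$ \emph{fails} unless every letter $a$ lies in row $a$, which is the current top row.
Otherwise, remove this row, delete its letters $a$, and column insert the rest of it into the tableau formed by the rows numbered $h_a+1,h_a+2,\ldots$.
The tableau $T$ is \emph{$\Psi$-katabolizable} if no step fails.
\end{defn}

The rows receiving the insertion do form a tableau, since $h$ is weakly increasing.
In~\cite{BMP,Choi}, all letters and row numbers are also lowered by one after each step.
In~\cite[Definition~4.2]{Choi} the column insertion is written as a product of two-row insertions, which is the same operation by~\cite[Proposition~6.15 and Remark~6.16]{BMP}.

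We use a variant of the procedure that never stops early.
Start with $S=T$, and do the following for $a=1,\ldots,n$.
\begin{itemize}
\item \emph{Cut.} While fewer than $h_a$ rows have been cut in total, remove the first row of $S$, which may be empty.
The $c$th row to be cut is called $r_c$.
\item \emph{Return.} Replace $S$ by $P(r_a^{>h_a}S)$.
\end{itemize}
After $b$ cuts, $S$ is a tableau on the alphabet $\{b+1,\ldots,n\}$.
In particular, the entries of $r_c$ are at least $c$.
An entry $j$ of $r_a$ is \emph{lost} if $a<j\le h_a$, and $\delta_\Psi(T)$ denotes the number of lost entries.

\begin{lem}\label{lem:lost}
Let $T$ have content $\mu$.
\begin{enumerate}
\item If no entry $c$ is lost, then $r_c$ contains exactly $\mu_c$ letters $c$.
\item $T$ is $\Psi$-katabolizable if and only if $\delta_\Psi(T)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
When $r_c$ is cut, it takes every $c$ in $S$.
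Any other $c$ lies in a row $r_a$ that has been cut but not yet returned.
Then $a<c\le h_a$, so this entry is lost.
This proves (1).

Suppose that $r_1,\ldots,r_{a-1}$ contain no lost entry.
By induction on $a$, step $a$ of Definition~\ref{def:kat} begins with the rows $r_a,\ldots,r_{h_a}$, followed by the tableau $S$ to which $r_a$ is about to be returned.
Only the top row can contain $a$, so the step does not fail.
If $r_a$ has no lost entry, the step inserts exactly $r_a^{>h_a}$, and the induction continues.
If $r_a$ has a lost entry $j$, the step puts a $j$ in a row whose number exceeds $h_a\ge j$.
Steps $a+1,\ldots,j-1$ keep it among the rows numbered higher than $h_a$, so step $j$ or an earlier step fails.
\end{proof}

\begin{exmp}\label{ex:running}
Let $n=3$, and let $T$ have rows $1113$ and $22$.
For $\Psi=\{(1,3)\}$ we have $h=(2,3,3)$.
We cut $r_1=1113$ and $r_2=22$, return the letter $3$, and cut $r_3=3$.
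Nothing is lost.
For $\Psi=\emptyset$, the $3$ in $r_1$ is lost.
\end{exmp}

\section{Matrix lifts of tableaux}\label{sec:lifts}

\subsection{Lifts and insertion}
Call $f\in\mathbb R(t)$ \emph{positive} if $f(t)>0$ for large $t$.
For positive $f$ and $g$, we have $\deg(f+g)=\max(\deg f,\deg g)$.
Let $\cO$ be the ring of rational functions of degree at most $0$, and write $\bar f=f(\infty)\in\mathbb R$ for $f\in\cO$.
Vectors and matrices over $\cO$ are reduced entrywise.

For nonzero $x_1,\ldots,x_n$, let $H(x)$ be the upper triangular matrix with $(i,j)$ entry $x_ix_{i+1}\cdots x_j$ for $i\le j$.
In terms of matrix units,
\begin{equation}\label{eq:inverse}
H(x)^{-1}=\diag(x_1^{-1},\ldots,x_n^{-1})-\sum_{i<n}E_{i,i+1}.
\end{equation}
We call $H(x)$ a \emph{row matrix} for the row $u$ if each $x_j$ is positive and $\deg x_j$ is the number of letters $j$ in $u$.
For $1\le i\le j\le n$, let $\tau_{ij}(M)$ be the minor of $M$ in rows $1,\ldots,i$ and columns $j-i+1,\ldots,j$, and put $\tau_{0j}=1$.

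\begin{defn}
An upper triangular matrix $M$ is a \emph{lift} of the tableau $T$ if every $\tau_{ij}(M)$ is positive of degree $\sigma_{ij}(T)$.
\end{defn}

We use the same terms for an alphabet $\{c,\ldots,n\}$, and index the matrices by that alphabet.
The following facts are standard.
The last one is the lattice path form of Greene's theorem~\cite{Gre}.

\begin{thm}[{\cite[Lemma~1.4, Proposition~1.6, and Section~2]{NY}}]\label{thm:NY}
\leavevmode
\begin{enumerate}
\item Every minor of $H(x)$ is zero or a product of some of the $x_j$.
\item An upper triangular matrix $M$ has all $\tau_{ij}(M)\ne0$ if and only if $M=H_n\cdots H_1$, where $H_a=I_{a-1}\oplus H(x_{aa},\ldots,x_{an})$ and all $x_{ab}\neq0$.
In that case $\tau_{ij}(M)=\prod_{a\le i}\prod_{a\le b\le j}x_{ab}$.
\item If $m\ge n$ and $H^1,\ldots,H^m$ are row matrices for $u_1,\ldots,u_m$, then $H^1\cdots H^m$ is a lift of $P(u_1\cdots u_m)$.
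\end{enumerate}
\end{thm}

By (2), the lifts of a tableau are exactly the matrices
\begin{equation}\label{eq:factor}
M=(1\oplus M')H,
\end{equation}
where $H$ is a row matrix for its first row and $M'$ lifts the remaining rows on the alphabet $\{2,\ldots,n\}$.
By a \emph{row product} for a tableau we mean a product of $n\times n$ row matrices for its $n$ possibly empty rows, taken from bottom to top.
By (3), a row product is a lift.

\begin{lem}\label{lem:product}
If $H$ is a row matrix for $u$ and $M$ lifts $S$, then $HM$ lifts $P(uS)$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:NY}(1),(2) and the Cauchy--Binet formula, $\tau_{ij}(HM)$ is a fixed polynomial with nonnegative coefficients in the parameters $x_b$ of $H$ and $x_{ab}$ of $M$.
Its sign and degree therefore depend only on $u$ and $S$.
So we may take $M$ to be a row product for $S$ and apply Theorem~\ref{thm:NY}(3).
\end{proof}

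\subsection{Complementation and the LS action}
Let $J=\diag(1,-1,1,\ldots)$.

\begin{lem}\label{lem:complement}
If $M$ lifts a tableau $V$ of width at most $k$, then $t^kJM^{-1}J$ lifts $D_{n,k}V$.
\end{lem}
\begin{proof}
Jacobi's complementary minor identity, applied to the leading $j\times j$ block of $M$, gives
$\tau_{ij}(t^kJM^{-1}J)=t^{ki}\,\tau_{j-i,j}(M)/\tau_{jj}(M)$; compare~\cite[Section~1.2]{NY}.
Now use \eqref{eq:D}.
\end{proof}

The next lemma is a form of the birational Weyl group action of~\cite{BK,NY}.
We include the computation.

\begin{lem}\label{lem:LS}
Let $N$ be a row product for a tableau $V$ of content $\nu$, where $\nu_i>\nu_{i+1}$.
Then $yNy^{-1}$ is a row product for $s_iV$, for some $y\in\GL_n(\cO)$.
\end{lem}
\begin{proof}
Put $y(z)=I+zE_{i+1,i}$, with $z$ positive of degree $-q\le0$.
Let $H(x)$ be a row matrix for a row with $a$ letters $i$ and $b$ letters $i+1$.
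From \eqref{eq:inverse} one checks that $H(x')^{-1}y(z)=y(z')H(x)^{-1}$, that is, $y(z)H(x)=H(x')y(z')$, where
\[
x'_i=\frac{x_i}{1+zx_i},\qquad x'_{i+1}=x_{i+1}(1+zx_i),\qquad z'=\frac{zx_i}{x'_{i+1}},
\]
and $x'_j=x_j$ otherwise.
These elements are positive, and
\begin{equation}\label{eq:bracket}
\deg x'_i=\min(a,q),\qquad \deg x'_{i+1}=b+\max(a-q,0),\qquad -\deg z'=b+\max(q-a,0).
\end{equation}
Think of $q$ as the number of letters $i+1$ waiting to be paired on the left of the row.
Then \eqref{eq:bracket} changes each $i$ that finds no partner into $i+1$, and $-\deg z'$ is the updated number of waiting letters.
Moving $y(z)$ through all the factors gives $y(z)N=N'y(z'')$ for some $z''$.
Here $N'$ is a product of row matrices for the rows of $V$, after each $i$ that is unpaired in the word $(i+1)^qV$ has been changed to $i+1$.

Let $i^l(i+1)^m$ be the unpaired subword of $V$, so that $l>m$.
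Put $\alpha=N_{ii}$, $\beta=N_{i,i+1}$, and $\gamma=N_{i+1,i+1}$.
These are positive, with $\deg\alpha=\nu_i>\nu_{i+1}=\deg\gamma$.
The degree of $\beta$ is the length of a longest weakly increasing subword of $V$ in the letters $i$ and $i+1$, which is $\nu_i+m$.
Hence $z=(\alpha-\gamma)/\beta$ is positive of degree $-m$.
For this $z$, the last $l-m$ unpaired letters $i$ are changed, so $N'$ is a row product for $s_iV$.
The entries of $y(z)N$ in positions $(i+1,i)$ and $(i+1,i+1)$ are $z\alpha$ and $z\beta+\gamma=\alpha$.
In $N'y(z'')$ the ratio of these entries is $z''$.
Thus $z''=z$, and we take $y=y(z)$.
\end{proof}

\section{Katabolizability and eigenvectors}\label{sec:proof}

\subsection{The strictly decreasing case}
We first carry out the cuts and returns on a lift.

\begin{lem}\label{lem:run}
Let $M$ lift $T$.
There are row matrices $H(x_{cc},\ldots,x_{cn})$ for $r_c$, $1\le c\le n$, with the following property.
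Put $H_c=I_{c-1}\oplus H(x_{cc},\ldots,x_{cn})$, $Q_c=H_c\cdots H_1$, and $Q_0=I$.
Then for each $c\geq1$ there is $p<c$ such that $Q_c$ and $Q_pM$ have the same $c$th row.
\end{lem}
\begin{proof}
For an upper triangular matrix $X$, let $X_{>b}$ be its block in the rows and columns $b+1,\ldots,n$.
The map $X\mapsto X_{>b}$ is multiplicative.
We construct the $H_c$ so that, after $p$ returns and $b$ cuts, $(Q_pMQ_b^{-1})_{>b}$ lifts the current tableau $S$.
This holds at the start, and $p\le b$ throughout.

A return replaces $Q_p$ by $H_{p+1}Q_p$.
This multiplies the block on the left by $(H_{p+1})_{>b}$, a row matrix for $r_{p+1}^{>b}$, so Lemma~\ref{lem:product} applies.
At a cut, factor the block as $(1\oplus M')H$ by \eqref{eq:factor}, and put $H_{b+1}=I_b\oplus H$.
Then $(Q_pMQ_{b+1}^{-1})_{>b}=1\oplus M'$, and $M'$ lifts the new $S$.
Moreover, $Q_pMQ_{b+1}^{-1}$ agrees with the identity matrix in row $b+1$, which is the required property for $c=b+1$.
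\end{proof}

Now let $M$ lift a tableau $T$ of content $\mu_1>\cdots>\mu_n$.
The eigenvalues $M_{jj}$ have degrees $\mu_j$, so they are distinct.
Let $\phi_j$ be a column eigenvector for $M_{jj}$, scaled so that $\phi_j\in\cO^n$ and $\bar\phi_j\ne0$.
Its coordinates after the $j$th are zero, and $\bar\phi_j$ is unique up to a nonzero real factor.

\begin{prop}\label{prop:criterion}
The tableau $T$ is $\Psi$-katabolizable if and only if $\bar\phi_a,\bar\phi_{a+1},\ldots,\bar\phi_b$ are linearly independent for every $(a,b)\in\Delta_n^+\setminus\Psi$.
\end{prop}
\begin{proof}
Let $m$ be the smallest lost letter, or $m=n$ if nothing is lost.
For $0\le c<j\le m$, let $\phi_j^c$ be the vector formed by the coordinates $c+1,\ldots,n$ of $Q_c\phi_j$, with their original indices.
Thus $\phi_j^0=\phi_j$, and the coordinates of $\phi_j^c$ after the $j$th are zero.

We show by induction on $c$ that $\phi_j^c$ has entries in $\cO$.
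Let $c\ge1$, put $v=Q_c\phi_j$, and set $v_{n+1}=0$.
Since $Q_{c-1}\phi_j=H_c^{-1}v$, equation \eqref{eq:inverse} gives
\begin{equation}\label{eq:recursion}
(\phi_j^{c-1})_i=x_{ci}^{-1}v_i-v_{i+1}\qquad(c\le i\le n).
\end{equation}
By Lemma~\ref{lem:run}, there is $p<c$ with
\[
v_c=(Q_pM\phi_j)_c=M_{jj}\,(\phi_j^p)_c,
\]
so $\deg v_c\le\mu_j$.
No entry $c$ is lost, so $\deg x_{cc}=\mu_c>\mu_j$ by Lemma~\ref{lem:lost}(1).
Hence $x_{cc}^{-1}v_c$ has negative degree.
As every $x_{ci}^{-1}$ lies in $\cO$, equation \eqref{eq:recursion} shows in turn that $v_{c+1},\ldots,v_n\in\cO$.
This completes the induction.

Reducing \eqref{eq:recursion} gives $\bar\phi_j^{\,c-1}=B_c\bar\phi_j^{\,c}$, where $B_c$ is the linear map sending the coordinate vector $\evec_i$ to $\overline{x_{ci}^{-1}}\,\evec_i-\evec_{i-1}$ for $c<i\le n$.
This map is injective and does not depend on $j$, and
\begin{equation}\label{eq:transport}
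\bar\phi_j=B_1\cdots B_c\,\bar\phi_j^{\,c}.
\end{equation}
Taking $c=j-1$ shows that the only nonzero coordinate of $\phi_j^{j-1}$, the $j$th, has degree $0$.
By \eqref{eq:recursion} with $i=j$, we obtain
\[
\deg(\phi_j^{a-1})_j=-\sum_{c=a}^{j-1}\deg x_{cj}\qquad(1\le a\le j\le m).
\]
For $a<b\le m$, the vectors $\bar\phi_a^{\,a-1},\ldots,\bar\phi_b^{\,a-1}$ are supported on the coordinates $a,\ldots,b$, where they form a triangular matrix.
They are independent exactly when its diagonal entries are nonzero.
Since $\deg x_{cj}$ counts the letters $j$ in $r_c$, equation \eqref{eq:transport} yields
\begin{equation}\label{eq:independent}
\bar\phi_a,\ldots,\bar\phi_b\text{ are independent}
\quad\Longleftrightarrow\quad
r_c\text{ contains no }j\text{ whenever }a\le c<j\le b.
\end{equation}

Suppose that nothing is lost and $(a,b)\notin\Psi$.
For $a\le c<j\le b$ we have $j\le h_a\le h_c$, so the right side of \eqref{eq:independent} holds.
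If instead $m$ is lost from the row $r_a$, then $(a,m)\in\Delta_n^+\setminus\Psi$, and the right side fails for $b=m$.
Lemma~\ref{lem:lost}(2) finishes the proof.
\end{proof}

\begin{exmp}
The tableau of Example~\ref{ex:running} has the lift
\[
M=\begin{pmatrix}t^3&t^3&t^4\\0&t^2&2t^3\\0&0&t\end{pmatrix},
\qquad\text{with}\qquad
\bar\phi_1=\begin{pmatrix}1\\0\\0\end{pmatrix},\quad
\bar\phi_2=\begin{pmatrix}1\\-1\\0\end{pmatrix},\quad
\bar\phi_3=\begin{pmatrix}1\\-2\\0\end{pmatrix}.
\]
Any two of these vectors are independent, but the three together are not.
So this tableau is $\Psi$-katabolizable exactly when $(1,3)\in\Psi$.
\end{exmp}

\begin{prop}\label{prop:strict}
Theorem~\ref{thm:main} holds when $\mu_1>\cdots>\mu_n$.
\end{prop}
\begin{proof}
The tableau $U=\Phi_{n,k}T$ has strictly decreasing content $\mu^\perp$, and $T=D_{n,k}w_0U$.
Let $N$ be a row product for $U$.
Along a reduced word for $w_0$, each reflection $s_i$ is applied to a content $\nu$ with $\nu_i>\nu_{i+1}$.
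By Lemma~\ref{lem:LS}, some $\GL_n(\cO)$-conjugate of $N$ therefore lifts $w_0U$.
Lemma~\ref{lem:complement} then gives a lift $M$ of $T$ such that
\[
N=t^k\,gM^{-1}g^{-1}\qquad\text{for some }g\in\GL_n(\cO).
\]
The vector $g\phi_j$ is an eigenvector of $N$ whose eigenvalue has degree $k-\mu_j=\mu^\perp_{n+1-j}$.
So the reduced eigenvectors of $N$ are, in order, $\bar g\bar\phi_n,\ldots,\bar g\bar\phi_1$, and $\bar g$ is invertible.
Hence Proposition~\ref{prop:criterion} gives the same condition for $(T,\Psi)$ as for $(U,\Psi^\dagger)$.
\end{proof}

\begin{rmk}
Strictness is needed in Proposition~\ref{prop:criterion}.
The tableau with rows $134$ and $2$, taken from~\cite[Remark~5.11]{Choi}, is katabolizable for $\Delta_4^+\setminus\{(1,2)\}$ and for $\Delta_4^+\setminus\{(3,4)\}$, but not for their intersection.
\end{rmk}

\subsection{The general case}
Record a tableau by the numbers $\sigma_{ij}$, and a row by its letter multiplicities.
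Placing a row $r$ on top of a tableau $S$ gives a tableau if and only if
\begin{equation}\label{eq:stack}
\#\{\text{entries}<j\text{ in }r\}\ \ge\ \#\{\text{entries}\le j\text{ in the first row of }S\}\qquad\text{for all }j.
\end{equation}
Thus tableaux are the lattice points of a convex rational polyhedral cone.
We write $\ell T$ for the dilation of $T$ by a positive integer $\ell$, and $O(1)$ for a number or vector bounded in terms of $n$ alone.

Call a map \emph{piecewise linear} if it is built from the coordinates using $+$, $-$, and $\max$.
Such a map commutes with dilations and is Lipschitz.
Cutting off a row is linear, and $(u,S)\mapsto P(uS)$ is piecewise linear by the proof of Lemma~\ref{lem:product}.
Hence $\delta_\Psi$ is piecewise linear.
The LS action is piecewise linear~\cite{KB}, as one also sees from \eqref{eq:bracket} and its mirror image.
By \eqref{eq:D}, the maps $(T,k)\mapsto\Phi_{n,k}^{\pm1}T$ are therefore piecewise linear.

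\begin{lem}\label{lem:undo}
Let $u$ be a row and $S$ a tableau on an alphabet $\{c,\ldots,n\}$.
Every tableau $\widetilde R=P(uS)+O(1)$ on this alphabet has the form $P(\tilde u\widetilde S)$, where $\tilde u=u+O(1)$ is a row and $\widetilde S=S+O(1)$ is a tableau on the same alphabet.
\end{lem}
\begin{proof}
By the column insertion form of Pieri's rule~\cite[Section~1.1 and Appendix~A.2]{Ful}, the map $(u,S)\mapsto(P(uS),\sh S)$ is a bijection onto the pairs $(R,\nu)$ such that the shape $\lambda$ of $R$ satisfies $\lambda_i\ge\nu_i\ge\lambda_{i+1}$ for all $i$.
Both sides are the lattice points of convex rational cones.
The map is piecewise linear, so by dilation it is also a bijection on rational points.
Divide the source into finitely many rational cones on which the map is linear.
Their images cover the target, and the inverse is linear on each image.
Since the target is convex, the inverse is Lipschitz.

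Let $\nu=\sh S$ and $\tilde\lambda=\sh\widetilde R$, and let $\tilde\nu_i$ be the point of $[\tilde\lambda_{i+1},\tilde\lambda_i]$ nearest to $\nu_i$.
Then $\tilde\nu=\nu+O(1)$, and we apply the inverse to $(\widetilde R,\tilde\nu)$.
\end{proof}

\begin{lem}\label{lem:perturb}
If $T$ is $\Psi$-katabolizable and has partition content $\mu$, then there is a $\Psi$-katabolizable tableau $\widetilde T=T+O(1)$ with strictly decreasing content.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:lost}, we have $r_c=c^{\mu_c}u_c$, where $u_c=r_c^{>h_c}$.
Starting from the empty tableau, we undo the $n$ cuts and $n$ returns in reverse order.
At each stage we construct a tableau $\widetilde S=S+O(1)$ on the current alphabet.

To undo the return of $u_c$, apply Lemma~\ref{lem:undo}.
This produces the previous $\widetilde S$ and a row $\tilde u_c=u_c+O(1)$ whose entries exceed $h_c$.

When we reach the cut of $r_c$, the row $\tilde u_c$ has already been chosen.
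To undo the cut, place $\tilde r_c=c^{\mu_c+\kappa_c}\tilde u_c$ on top of $\widetilde S$, for an integer $\kappa_c\geq0$ to be chosen.
For $j\le c$, inequality \eqref{eq:stack} is trivial.
For $j>c$, it holds for $r_c$ and $S$, so it fails by at most $O(1)$ when $\kappa_c=0$, and its left side grows with $\kappa_c$.
Hence we can choose $\kappa_c=O(1)$ so that the result is a tableau and $\kappa_c>\kappa_{c+1}$, where $\kappa_{n+1}=0$.

We arrive at a tableau $\widetilde T=T+O(1)$ whose cut rows are $\tilde r_1,\ldots,\tilde r_n$, and these contain no lost entry.
By Lemma~\ref{lem:lost}, $\widetilde T$ is $\Psi$-katabolizable and has the strictly decreasing content $\mu+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_k$ denote either $\Phi_{n,k}$ or $\Phi_{n,k}^{-1}$.
Since $(\Psi^\dagger)^\dagger=\Psi$, it suffices to show, for both choices and every $\Psi$, that $\delta_\Psi(T)=0$ implies $\delta_{\Psi^\dagger}(f_kT)=0$.
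Proposition~\ref{prop:strict} gives this for strictly decreasing content.

Let $T$ have any partition content, and suppose that $\delta_\Psi(T)=0$.
For every $\ell\ge1$ we have $\delta_\Psi(\ell T)=0$.
Lemma~\ref{lem:perturb} provides a $\Psi$-katabolizable tableau $T_\ell=\ell T+O(1)$ with strictly decreasing content.
Choose an integer $k_\ell=\ell k+O(1)$ that is at least the width of $T_\ell$.
By the strict case and piecewise linearity,
\[
0=\delta_{\Psi^\dagger}(f_{k_\ell}T_\ell)=\ell\,\delta_{\Psi^\dagger}(f_kT)+O(1).
\]
Letting $\ell\to\infty$ gives $\delta_{\Psi^\dagger}(f_kT)=0$.
\end{proof}

\end{document}
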